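\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\title[Ranks over $\Q(T)$ via class groups]{Ranks of quadratic families of elliptic curves via class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 14G05, 13C20}
\keywords{Elliptic surface, rank, rational points, divisor class group, conic.}

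\begin{document}

\begin{abstract}
We give a short algebraic proof of the formula of Battistoni, Bettin and Delaunay for the rank of an elliptic curve over $\Q(T)$ whose Weierstrass coefficients have degree at most $2$. The Mordell--Weil group is the class group of the affine surface defined by the equation, and we compute this group by viewing the equation as a conic over $\Q(X)$. Neither Nagao's formula nor the theory of elliptic surfaces is used. The proof also yields explicit generators of a subgroup of index at most $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\E$ be an elliptic curve over $\Q(T)$ given by
\[
Y^2=X^3+\alpha_2(T)X^2+\alpha_4(T)X+\alpha_6(T),
\]
where the $\alpha_i\in\Q[T]$ have degree at most $2$ and are not all constant. Collecting the powers of $T$, we write
\begin{equation}\label{curve}
\E\colon Y^2=f(X,T):=A(X)T^2+B(X)T+C(X).
\end{equation}
Our subject is the rank $r_\E$ of $\E(\Q(T))$. By Silverman's specialization theorem it is a lower bound for the rank of all but finitely many fibres, and equations that are quadratic in $T$ have been used to build families of moderately large rank \cite{ALM}.

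Battistoni, Bettin and Delaunay \cite{BBD} found a closed formula for $r_\E$; see also \cite{Sadek} for related bounds. Their proof is analytic. It starts from Nagao's conjecture, which Rosen and Silverman \cite{RS} deduced for rational elliptic surfaces from the Tate conjecture, and then averages sums of Legendre symbols over the primes by means of Chebotarev's theorem.

The work closest to ours is that of Zingali Meira \cite{ZM}. Projection to the $X$-line makes \eqref{curve} a conic bundle, a structure exploited earlier by Koll\'ar and Mella \cite{KM}. Zingali Meira compares this bundle with the elliptic fibration inside the N\'eron--Severi lattice of the Kodaira--N\'eron model, using the Shioda--Tate formula and the classification of the singular fibres of both fibrations. This gives upper and lower bounds for the rank in a larger family of curves, and the exact rank in many subfamilies, recovering results of \cite{ALM} and \cite{BBD}.

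We keep the idea of comparing the two projections, but we neither compactify the surface nor resolve its singularities. On the affine surface every fibre over the $T$-line is integral, so the divisor class group is exactly $\E(\Q(T))$. Each fibre over the $X$-line is an affine conic, and it contributes to the rank only if it splits into two lines. The only tools needed are divisors on a normal domain and the Riemann--Roch theorem in genus $0$ and $1$.

We now set up the notation for the statement, following \cite{BBD}. Put
\[
\Delta:=B^2-4AC,\qquad H:=\gcd(A,B),
\]
all greatest common divisors being monic. For an element $a$ of a field $K$, let $\square_K(a)$ be $1$ if $a$ is a non-zero square in $K$ and $0$ otherwise; we abbreviate $\square_{\Q(X)}$ to $\square$. Let $P,G\in\Q[X]$ with $P\ne0$. We write $P^*$ for the monic square-free polynomial with the same roots as $P$, and $D_P$ for the discriminant of $P$. The number of irreducible factors of $P$, with multiplicity, is $\Omega(P)$, and $\omega(P):=\Omega(P^*)$. We set
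\begin{align*}
\sigma(G,P)&:=\sum_{F\mid P}\square_{\Q[X]/(F)}(G),\\
M_{P,G}(X)&:=\Res_Y\big(P(Y),X^2-G(Y)\big).
\end{align*}
Here and below, sums over $F\mid P$ run over the monic irreducible factors of $P$.

Two correction terms occur. Call a pair $(F,G)$ \emph{admissible} if $F$ is irreducible, $G$ is non-constant, $\deg F\le5$ and $\min(\deg F,\deg G)\le2$. For such a pair $\Upsilon_{F,G}$ is defined as follows.
\begin{itemize}
\item[(a)] If $\deg F=2$ and $G\equiv u\pmod F$ with $u\in\Q^\times$, then
\[
\Upsilon_{F,G}:=1+\square(u)-\square(uD_F).
\]
\item[(b)] If $\deg F=4$, $\deg G=2$ and $F=U(G)$ with $U\in\Q[X]$, then
\[
\Upsilon_{F,G}:=\Upsilon_{U,W}+2-\Omega(M_{U,W})+\Omega\big(U(X^2)\big)-\Omega\big(U(\tfrac{X^2-D_G}{4s})\big),
\]
where $s$ is the leading coefficient of $G$ and $W:=4sX^2+D_GX$.
\item[(c)] In all other cases $\Upsilon_{F,G}:=0$.
\end{itemize}
We put $\Upsilon_{P,G}:=\sum_{F\mid P}\Upsilon_{F,G}$. When $A$ is linear with root $\alpha$, the second term $\Xi_{A,B,C}$ is $1-\square(C(\alpha))$ if $A\mid B$, and $0$ if not.

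\begin{theo}\label{main}
Let $\E$ be an elliptic curve as in \eqref{curve}, where $C\in\Q[X]$ is a monic cubic and $A,B\in\Q[X]$ have degree at most $2$ and are not both zero. Then $\Delta\neq0$ and
\begin{equation}\label{short}
r_\E=\sigma(A,\Delta)+\sigma(C,H)-\square(A).
\end{equation}
Explicitly:
\begin{enumerate}
\item[(i)] if $A=0$, then
\[
r_\E=\Omega(M_{B^*,C})-2\deg\gcd(B^*,C)+\omega(\gcd(B,C))-\omega(B)-\Upsilon_{B,C};
\]
\item[(ii)] if $A\in\Q^\times$, then $r_\E=\sigma(A,\Delta)-\square(A)$;
\item[(iii)] if $\deg A=1$, then $r_\E=\Omega(M_{\Delta^*,A})-\omega(\Delta)-\Xi_{A,B,C}$;
\item[(iv)] if $\deg A=2$, then
\begin{align*}
r_\E={}&\Omega(M_{H^*,C})+\Omega(M_{\Delta^*,A})+\omega(\gcd(H,C))-\Upsilon_{H,C}-\Upsilon_{\Delta,A}\\
&-\omega(\Delta)-2\deg\gcd(H^*,C)-2\deg H^*-\square(A).
\end{align*}
\end{enumerate}
\end{theo}

\begin{remark}
Statements (i)--(iv) are \cite[Theorem~1]{BBD}. There $H^*$ is written $\gcd(A,B^*)$; the two agree for $B\neq0$, and our notation also covers $B=0$. Formula \eqref{short} appears in \cite[Theorems~1 and~2]{BBD} for constant $A$, including $A=0$, and the introduction of that paper anticipates its general shape.
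\end{remark}

Section~\ref{sec:proof} contains the whole proof. Formula \eqref{short} is established in Sections~\ref{sec:cl} and~\ref{sec:conic}, and Sections~\ref{sec:res} and~\ref{sec:end} translate it into (i)--(iv). The remaining sections record by-products: generators in Section~\ref{sec:appl}, and non-monic equations and higher genus in Section~\ref{sec:other}.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{The class group of the affine surface}\label{sec:cl}

Since $\E$ is non-singular, $f$ is square-free in $\Q(T)[X]$. It is monic in $X$, so by Gauss's lemma it is square-free in $\Q[X,T]$, and hence in $\Q(X)[T]$. This gives $\Delta\ne0$ when $A\neq0$. When $A=0$ we have $\Delta=B^2\ne0$.

Consider the noetherian domain
\[
R:=\Q[X,T,Y]/(Y^2-f).
\]
It is normal. Indeed, if $a+bY$ is integral over $R$, with $a,b\in\Q(X,T)$, then its trace $2a$ and its norm $a^2-b^2f$ lie in $\Q[X,T]$. So $a$ and $b^2f$ are polynomials, and so is $b$ because $f$ is square-free. Moreover $R^\times=\Q^\times$: the norm of a unit $a+bY$ is constant, and this forces $b=0$ because $\deg_Xf$ is odd.

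Recall that the class group $\Cl$ of a noetherian normal domain is the free abelian group on its primes of height one, modulo principal divisors, and that the elements of the fraction field with divisor $0$ are the units \cite[\S II.6]{Har}.

Let $Z$ stand for either $X$ or $T$, and let $R_Z$ be the ring obtained from $R$ by inverting the non-zero elements of $\Q[Z]$. Call a height one prime of $R$ \emph{vertical} if it contains such an element. Let $V_Z$ be the free abelian group on the vertical primes, modulo the divisors of the elements of $\Q(Z)^\times$. Finally, call a monic irreducible $F\in\Q[Z]$ \emph{split}, \emph{ramified} or \emph{inert} according as the image $\bar f$ of $f$ in $\Q[X,T]/(F)$ is a non-zero square, zero, or a non-square.

The next lemma is a form of Nagata's localization sequence \cite[\S7]{Fossum}, a standard tool for affine double planes (see for instance \cite{Ford}). We include the proof.

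\begin{lemma}\label{loc}
We have $V_Z\cong\bigoplus_{F\ \mathrm{split}}\Z\ \oplus\ \bigoplus_{F\ \mathrm{ramified}}\Z/2\Z$, and there is an exact sequence
\begin{equation}\label{seq}
0\to R_Z^\times/\Q(Z)^\times\xrightarrow{\ \dv\ }V_Z\to\Cl(R)\to\Cl(R_Z)\to0.
\end{equation}
\end{lemma}

\begin{proof}
Each vertical prime contains exactly one monic irreducible $F\in\Q[Z]$, so $V_Z$ is a direct sum indexed by these $F$. The ring $\Lambda:=\Q[X,T]/(F)$ is a polynomial ring in one variable over a field, and $R/FR=\Lambda[Y]/(Y^2-\bar f)$. Factoring $Y^2-\bar f$ over $\Lambda$, we find
\[
\dv F=\begin{cases}
\p_F^++\p_F^-,\quad \p_F^\pm=(F,Y\mp g),&\text{if }\bar f=g^2\neq0,\\
2\p_F,\quad \p_F=(F,Y),&\text{if }\bar f=0,\\
\p_F,\quad \p_F=(F),&\text{otherwise.}
\end{cases}
\]
The summand indexed by $F$ is therefore $\Z$, $\Z/2\Z$ or $0$, respectively.

The height one primes of $R_Z$ correspond to the non-vertical ones of $R$, with the same valuations. Hence $\Cl(R)\to\Cl(R_Z)$ is onto, and its kernel is generated by the vertical primes. For the same reason, $\dv u$ is supported on vertical primes if and only if $u\in R_Z^\times$, which is exactness at $V_Z$. Lastly, if $\dv u=\dv h$ with $h\in\Q(Z)^\times$, then $u/h\in R^\times=\Q^\times$, so $u\in\Q(Z)^\times$.
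\end{proof}

The choice $Z=T$ gives an affine counterpart of the Shioda--Tate isomorphism \cite[Theorem~1.3]{Shioda}, with no contribution from the fibres.

\begin{prop}\label{mw}
We have $\Cl(R)\cong\E(\Q(T))$.
\end{prop}

\begin{proof}
Modulo any irreducible $F\in\Q[T]$ the polynomial $f$ remains a cubic in $X$, so $F$ is inert. Thus $V_T=0$ and $\Cl(R)\cong\Cl(R_T)$. Now $R_T$ is the coordinate ring of $\E\setminus\{O\}$ over $\Q(T)$, so
\[
\Cl(R_T)=\Pic(\E)/\Z[O]\cong\Pic^0(\E)\cong\E(\Q(T)).
\]
The last isomorphism is the usual description of the group law, in which $P$ corresponds to $[P]-[O]$; see \cite[\S III.3]{Sil}.
\end{proof}

\subsection{The conic over $\Q(X)$}\label{sec:conic}

We now take $Z=X$ and determine the two outer terms of \eqref{seq}.

\begin{lemma}\label{conic}
The group $\Cl(R_X)$ has order at most $2$, and it is trivial if $A$ is a square or zero. Moreover $R_X^\times/\Q(X)^\times\cong\Z^{\square(A)}$.
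\end{lemma}

\begin{proof}
The projective conic $\mathcal C\colon Y^2=AT^2+BTS+CS^2$ over $\Q(X)$ is smooth since $\Delta\neq0$, and $R_X$ is the coordinate ring of its affine part $S\ne0$. The line $S=0$ cuts out the divisor $Y^2=AT^2$, of degree $2$. Its support consists of two closed points if $\square(A)=1$, and of one otherwise.

As $\mathcal C$ has genus $0$, every divisor of degree $0$ on it is principal, by Riemann--Roch. So the degree embeds $\Pic(\mathcal C)$ in $\Z$. The quotient of $\Pic(\mathcal C)$ by the classes of the points at infinity is $\Cl(R_X)$, which therefore has order at most $2$. It is trivial if $A$ is a square or zero, because the points at infinity then have degree $1$. Finally, taking divisors on $\mathcal C$ identifies $R_X^\times/\Q(X)^\times$ with the group of divisors of degree $0$ supported at infinity, which is $\Z^{\square(A)}$.
\end{proof}

\begin{proof}[Proof of \eqref{short}]
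Let $n_X$ be the number of split $F\in\Q[X]$. Taking ranks in \eqref{seq} for $Z=X$, and using Proposition~\ref{mw} and Lemma~\ref{conic}, we obtain
\[
r_\E=n_X-\square(A).
\]
Let $\theta$ be a root of $F$. Then $F$ is split if and only if $A(\theta)T^2+B(\theta)T+C(\theta)$ is a non-zero square in $\Q(\theta)[T]$. It is the square of a polynomial of degree $1$ exactly when $\Delta(\theta)=0$ and $A(\theta)$ is a non-zero square. It is the square of a non-zero constant exactly when $H(\theta)=0$ and $C(\theta)$ is a non-zero square. Hence $n_X=\sigma(A,\Delta)+\sigma(C,H)$.
\end{proof}

\subsection{Squares and resultants}\label{sec:res}

It remains to express $\sigma$ in terms of $M$ and $\Upsilon$. This is elementary field theory. The factorization of $M_{F,G}$ used below is a variant of \cite[Lemma~11]{BBD}.

\begin{lemma}\label{res}
If $(F,G)$ is admissible and $F\nmid G$, then
\[
\sigma(G,F)=\Omega(M_{F,G})-1-\Upsilon_{F,G}.
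\]
\end{lemma}

\begin{proof}
If $\beta\ne0$ is an algebraic number with minimal polynomial $m_\beta$, then $\Q[X]/(m_\beta(X^2))\cong\Q(\beta)[X]/(X^2-\beta)$, and so
\begin{equation}\label{minpol}
\Omega\big(m_\beta(X^2)\big)=1+\square_{\Q(\beta)}(\beta).
\end{equation}
Let $\theta$ be a root of $F$, and put $\gamma:=G(\theta)\neq0$, $L:=\Q(\theta)$, $K:=\Q(\gamma)$ and $e:=[L:K]$. Then $\sigma(G,F)=\square_L(\gamma)$. Also $e$ divides $\deg F$ and $e\le\deg G$, so $e\le2$. Up to a constant, $M_{F,G}$ equals $\prod_{F(\rho)=0}(X^2-G(\rho))=m_\gamma(X^2)^e$. Therefore
\[
\Omega(M_{F,G})=e\,(1+\square_K(\gamma)).
\]
In cases (a) and (b) of the definition of $\Upsilon$ we have $K\ne L$. So if $e=1$, then $\Upsilon_{F,G}=0$ and the lemma holds.

Let $e=2$ and write $L=K(\sqrt d)$. Then $\square_L(\gamma)=\square_K(\gamma)+\square_K(\gamma d)$, and the claim becomes
\begin{equation}\label{ups}
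\Upsilon_{F,G}=1+\square_K(\gamma)-\square_K(\gamma d).
\end{equation}
If $\deg F=2$, this is definition (a), with $K=\Q$, $u=\gamma$ and $d=D_F$. The lemma is now proved for all quadratic $F$.

Otherwise $\deg F=4$ and $\deg G=\deg m_\gamma=2$. Since $F$ divides $m_\gamma(G)$, we have $F=U(G)$ with $U$ proportional to $m_\gamma$, so we are in case (b). We may take $d=D_G+4s\gamma$, the discriminant of $G-\gamma$. Then $W(\gamma)=\gamma d\neq0$, and the quadratic case gives
\[
\Upsilon_{U,W}+2-\Omega(M_{U,W})=1-\square_K(\gamma d).
\]
By \eqref{minpol} we have $\Omega(U(X^2))=1+\square_K(\gamma)$. Finally $U(\frac{X-D_G}{4s})$ is proportional to $m_d$, and $d$ is not a square in $\Q(d)=K$, so \eqref{minpol} gives $\Omega(U(\frac{X^2-D_G}{4s}))=1$. Substituting these three values in (b) yields \eqref{ups}.
\end{proof}

\subsection{Proof of (i)--(iv)}\label{sec:end}

If $(F,G)$ is admissible and $F\mid G$, then $M_{F,G}$ is proportional to $X^{2\deg F}$ and $\sigma(G,F)=\Upsilon_{F,G}=0$. The identity of Lemma~\ref{res} then holds after adding $1-2\deg F$ to its right side. We sum over $F\mid P$, assuming all the pairs $(F,G)$ admissible. Since the resultant is multiplicative,
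\begin{equation}\label{sum}
\begin{split}
\sigma(G,P)={}&\Omega(M_{P^*,G})-\omega(P)-\Upsilon_{P,G}\\
&+\omega(\gcd(P,G))-2\deg\gcd(P^*,G).
\end{split}
\end{equation}
This applies to $(P,G)=(H,C)$, since $\deg H\le2$. If $\deg A\geq1$ it also applies to $(\Delta,A)$, since $\deg\Delta\le5$. From $\Delta\equiv B^2\pmod A$ we get $\gcd(\Delta^*,A)=H^*$, so that
\begin{equation}\label{sumA}
\sigma(A,\Delta)=\Omega(M_{\Delta^*,A})-\omega(\Delta)-\Upsilon_{\Delta,A}+\omega(H)-2\deg H^*.
\end{equation}

Now substitute in \eqref{short}. If $A=0$, then $r_\E=\sigma(C,B)$ and \eqref{sum} gives (i). If $A\in\Q^\times$, then $H=1$, which gives (ii). If $\deg A=1$, then $\Upsilon_{\Delta,A}=0$, and $H$ is $X-\alpha$ or $1$ according as $A\mid B$ or not. In both cases $\sigma(C,H)+\omega(H)-2\deg H^*=-\Xi_{A,B,C}$, so \eqref{sumA} gives (iii). If $\deg A=2$, we add \eqref{sumA} to \eqref{sum} for $(H,C)$; the terms $\omega(H)$ cancel and (iv) follows. This completes the proof of Theorem~\ref{main}.\qed

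\section{Applications: rational points and generators}\label{sec:appl}

Let $F\in\Q[X]$ be split or ramified, with a root $\theta$, and choose $g\in\Q(\theta)[T]$ with $g^2=f(\theta,T)$. Let $P_F\in\E(\Q(T))$ be the sum of the Galois conjugates of the point $(\theta,g)$. These points were proposed in \cite{BBD} as likely generators of a subgroup of finite index. Over $\overline\Q(T)$, the finite index of the group generated by the points $(\theta,g)$ is proved in \cite{ZM}. The sequence \eqref{seq} bounds the index and gives the relations.

\begin{corol}\label{gens}
The points $P_F$ generate a subgroup $\Gamma$ of $\E(\Q(T))$ of index at most $2$, and $\Gamma=\E(\Q(T))$ if $A$ is a square or zero. If $\square(A)=0$, the relations among the $P_F$ are generated by $2P_F=O$ for $F$ ramified; in particular the $r_\E$ points with $F$ split are independent. If $\square(A)=1$, exactly one further relation is needed.
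\end{corol}

\begin{proof}
The isomorphism of Proposition~\ref{mw} sends the class of the prime $(F,Y-g)$ to $P_F$, so $\Gamma$ is the image of $V_X$. By \eqref{seq} and Lemma~\ref{conic}, the map $V_X\to\E(\Q(T))$ has kernel isomorphic to $\Z^{\square(A)}$ and cokernel $\Cl(R_X)$.
\end{proof}

\begin{ex}
The curve $Y^2=(X^2+X+1)T+X^3-4$ is considered in \cite[Section~3.1]{BBD}. Here $F=X^2+X+1$ is split, with $g=2\theta+1$, and all other $F$ are inert. Since $f-(2X+1)^2=F\cdot(X+T-5)$, we get $P_F=(5-T,2T-11)$, the point found there. By Corollary~\ref{gens}, $\E(\Q(T))$ is the infinite cyclic group generated by this point.

The index can be $2$. For $Y^2=X^3-T^2X$ we have $\Gamma=\{O,(0,0)\}$, which does not contain $(T,0)$.
\end{ex}

\section{More general families}\label{sec:other}

The proof of \eqref{short} used neither the bounds on $\deg A$ and $\deg B$ nor any arithmetic property of $\Q$. It gives the following result, in which $X$ and $T$ play parallel roles. Some families of this kind are treated in \cite{CIMP} by a generalized Nagao formula and by Shioda--Tate.

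\begin{theo}\label{general}
Let $k$ be a field of characteristic different from $2$. Let $f=A(X)T^2+B(X)T+C(X)$ be square-free in $k[X,T]$, with $A,B$ not both zero. Suppose that $f$ is separable and of odd degree at least $3$ as a polynomial in $X$ over $k(T)$, and let $J$ be the Jacobian of the curve $Y^2=f$ over $k(T)$. Then
\[
\rank J(k(T))=n_X-n_T-\square_{k(X)}(A),
\]
where $n_Z$ is the number of monic irreducible $F\in k[Z]$ such that $f$ is a non-zero square in $k[X,T]/(F)$.
\end{theo}

\begin{proof}
Lemmas~\ref{loc} and~\ref{conic} hold over $k$ with the same proofs, so $\Cl(R)$ has rank $n_X-\square_{k(X)}(A)$. The smooth projective model of the curve over $k(T)$ has a single point at infinity, which is rational. Hence $R_T^\times=k(T)^\times$ and $\Cl(R_T)\cong J(k(T))$. Now \eqref{seq} with $Z=T$ shows that $\Cl(R)$ has rank $n_T+\rank J(k(T))$. Both $n_X$ and $n_T$ are finite, since a split $F$ divides $\Delta$ or the leading coefficient of $f$ in $X$, respectively.
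\end{proof}

\begin{remark}
The term $n_T$ vanishes when $f$ is monic in $X$, but not in general. For $f=X^3(T+1)^2+1$ we have $n_X=n_T=1$, so the rank over $\Q(T)$ is $0$. The formula for $A$ the cube of a linear polynomial in \cite[Theorem~3]{BBD}, as stated in the arXiv version of September 2021, computes $n_X$ and gives $1$ for this curve. It thus needs the correction $-n_T$. The main theorem of \cite{BBD} is not affected.
\end{remark}

\end{document}
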